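# Edge exchangeable random graphs: Gaussian fluctuations, graph limits and degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three numbered problems in Janson's paper *On edge exchangeable random graphs* and strengthen the corresponding theorems. We prove a Berry–Esseen bound of optimal order for the number of vertices, uniformly over all edge distributions. It follows from a cumulant bound for the size of any union of independent random sets of bounded size. We show that the possible sets of subsequential graph limits are exactly the nonempty compact connected sets of graphons, and we classify the limits in the rank one case. Finally, we find the limiting degree distribution of the simple Hollywood model and show that it is random.

## 1. Previous work and new results

Let $\mu$ be a probability measure on the two-element subsets of $\mathbb N$, and let $Y_1,Y_2,\dots$ be independent samples from $\mu$. The *edge exchangeable random graph* $G_m$ [4, 5, 9] is the simple graph with edge set $\{Y_1,\dots,Y_m\}$ and vertex set $Y_1\cup\dots\cup Y_m$. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges. The measure $\mu$ is deterministic unless stated otherwise.

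In the Poisson version $\tilde G_t$, the samples arrive at the times of a Poisson process. The edges then first appear at independent exponential times. Both versions run through the same sequence of graphs.

The model has *rank one* if $\mu_{ij}\propto q_iq_j$ for $i\ne j$. In this case we always assume $q_i>0$ for all $i$ and $\sum_i q_i=1$. Statement numbers in Janson's paper [9] refer to its first arXiv version.

### 1.1 The number of vertices

Janson [9, Theorem 6.8] deduced normal approximation for $e(G_m)$ from the urn results of Hwang and Janson [8]. For $v(G_m)$ he proved a strong law, and he asked for asymptotic normality whenever the variance tends to infinity [9, Problem 6.9].

The best previous result that I know is due to Eriksson [7]. He proves asymptotic normality when the graph is almost surely connected at all large times and the variance of an associated urn scheme diverges. For $\mu_{ij}\propto(ij)^{-\gamma}$, his connectedness hypothesis holds only when $\gamma>2$. Precise results are also known for symmetric models, such as equiprobable group allocation [16] and isolated vertices in $G(n,p)$ [1].

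Our theorem requires no connectedness, symmetry or identical distribution.

**Theorem 1.** *Let $Y_1,\dots,Y_m$ be independent random subsets of a countable set, with arbitrary laws and $|Y_k|\le r$, where $r\ge 1$. Put $V=|Y_1\cup\dots\cup Y_m|$ and $\sigma^2=\operatorname{Var}V$. The cumulants of $V$ satisfy*
$$|\kappa_j(V)|\le 2\,j!\,(1300r^4)^j\,\sigma^2\qquad(j\ge3).\tag{1}$$
*If $\sigma>0$ and $V^*=(V-\mathbb EV)/\sigma$, then, with absolute constants $C,c>0$,*
$$\sup_x|\mathbb P(V^*\le x)-\Phi(x)|\le Cr^{12}/\sigma,\tag{2}$$
*and, for $0\le x\le c\sigma/r^{12}$,*
$$\frac{\mathbb P(\pm V^*\ge x)}{1-\Phi(x)}=e^{O_r(x^3/\sigma)}\Big(1+O_r\Big(\frac{1+x}{\sigma}\Big)\Big).\tag{3}$$
*These conclusions hold, with $r=2$, for $v(G_m)$ and $v(\tilde G_t)$, for all $\mu$, $m$ and $t$.*

This solves Problem 6.9, even when $\mu$ depends on $m$. The theorem also covers edge exchangeable hypergraphs with bounded edge size. Deleted loops are replaced by the empty set, and single-use vertices ("blips") receive labels private to their edge. It covers as well the number of isolated vertices in any finite random graph with independent edges.

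The order $1/\sigma$ is optimal. By Chebyshev's inequality, an integer-valued variable has an atom of mass at least $3/(16\sigma+4)$, and the left side of (2) is at least half of this. I have not optimized the dependence on $r$.

I do not prove a local limit theorem. The literal vertex analogue of the local statement in [9, Theorem 6.8] is false, since $v(G_m)$ is always even when $\mu$ is supported on a matching.

### 1.2 Graph limits

Let $\mathcal W$ be the compact space of graphons modulo equivalence, with the cut metric $\delta_\square$. Janson's "chameleon" theorem [9, Theorem 8.6] gives one $\mu$ for which every graphon is almost surely a subsequential limit of $G_m$. He asked which graphons can be limits of the full sequence [9, Problem 8.7]. I know of no later progress on this problem or on the one in §1.3.

**Theorem 2.**

*(i) If $\mu$ has infinite support, the set of subsequential limits of $(G_m)$ is almost surely equal to a deterministic, nonempty, compact, connected set $\Lambda(\mu)\subseteq\mathcal W$.*

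*(ii) Every nonempty compact connected subset of $\mathcal W$ equals $\Lambda(\mu)$ for some $\mu$ with $\mu_{ij}>0$ for all $i\neq j$.*

The chameleon theorem is the case $\Lambda(\mu)=\mathcal W$. Singletons show that every graphon is the almost sure limit of some full sequence $(G_m)$.

Rank one is much more rigid. Define graphons on $[0,1]^2$ by
$$\Theta_0\equiv1,\qquad \Theta_\beta(x,y)=\mathbf 1\{x^{1/\beta}+y^{1/\beta}\le1\}\quad(\beta>0).$$
Janson obtained these, and the zero graphon, in particular rank one examples [9, Examples 8.1–8.5 and 9.1]. We show that there are no others.

**Theorem 3.** *In the rank one model, put $n(s)=\#\{i:q_i\ge e^{-s}\}$. Then $G_m$ converges almost surely to a nonzero graphon if and only if there is $\beta\in[0,\infty)$ such that*
$$n(xs)/n(s)\to x^\beta\quad\text{as }s\to\infty,\text{ for every }x>0.\tag{4}$$
*In that case the limit is $\Theta_\beta$.*

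### 1.3 Degrees

Let $\pi_{\ge k}(G)$ be the proportion of vertices of degree at least $k$. For rank one with $q_i\asymp i^{-1/\alpha}$, $0<\alpha<1$, Janson proved that $\pi_{\ge k}(G_m)\asymp1/k$ for $k\le c\,v(G_m)$ [9, Theorem 9.2].

The simple *Hollywood model* is the rank one model in which $(q_i)$ is random, with the Poisson–Dirichlet law $\mathrm{PD}(\alpha,\theta)$. Janson asked whether its degree distribution converges, what the limit is, and whether the limit is random [9, Problem 9.7].

**Theorem 4.** *Consider the rank one model with $q_i\sim\zeta i^{-1/\alpha}$, where $0<\alpha<1$ and $\zeta>0$. Let $T_k$ be the $k$th smallest of a family of independent exponential variables with rates $q_1,q_2,\dots$. Almost surely, for every $k\ge1$,*
$$\pi_{\ge k}(G_m)\longrightarrow \pi_{\ge k}:=\frac{\mathbb E\,T_k^{-\alpha}}{\Gamma(1-\alpha)}.$$
*Moreover, $k\pi_{\ge k}\to\zeta^\alpha$ as $k\to\infty$. In the Hollywood model with $0<\alpha<1$, this holds conditionally on $(q_i)$, and the limiting degree distribution is random, with a non-atomic law.*

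## 2. Proof of Theorem 1

We first find a zero-free disc for the generating function of $V$, following the general approach of [11, 13]. A disc alone is not enough. For variables in $\{0,\dots,n\}$ it gives the rate $\log n/\sigma$, and the logarithm is necessary in general [13]. We therefore also bound an exponential moment of $V-\mathbb EV$ in terms of the true variance.

In proving (1), we may assume that the ground set $I$ is finite. Indeed, $V\le rm$, so all cumulants converge when $I$ is exhausted by finite sets. Write
$$\xi_{ik}=\mathbf 1\{i\in Y_k\},\qquad p_{ik}=\mathbb E\xi_{ik},\qquad \lambda_i=\sum_kp_{ik},$$
$$U_i=\prod_k(1-\xi_{ik}),\qquad x_i=\mathbb EU_i,\qquad U_J=\sum_{i\in J}U_i .$$
Thus $V=|I|-U_I$. Primes denote an independent copy of $Y=(Y_k)$, and $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$.

### 2.1 A zero-free disc

The next proof is an induction on angles, in the style of Barvinok [2].

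**Lemma 5.** *If $|z-1|\le\sin(\pi/(4r))$, then $\mathbb Ez^V\ne0$.*

*Proof.* For $A\subseteq I$, put $h(A)=\mathbb Ez^{|A\cup Y_1\cup\dots\cup Y_m|}$. We prove by induction on $m$, simultaneously for all families of independent sets of size at most $r$, that
$$h(A)\ne0,\qquad \Big|\frac{h(A\cup\{i\})}{h(A)}-1\Big|\le|z-1|\qquad\text{for all }A,i.\tag{5}$$
The case $m=0$ is clear.

Let $m\ge1$, fix $k$, and let $h_{-k}$ be the corresponding function with $Y_k$ omitted. Then
$$h(A)=\sum_y\mathbb P(Y_k=y)\,h_{-k}(A\cup y).$$
Add the elements of $y$ one at a time and use the induction hypothesis. This shows that $h_{-k}(A\cup y)/h_{-k}(A)$ is nonzero and has argument in $[-\pi/4,\pi/4]$.

All terms of the sum therefore lie in a sector of angle $\pi/2$. Hence $h(A)\neq0$, and every subsum has modulus at most $|h(A)|$. In particular,
$$\big|\mathbb E\big[z^{|A\cup Y_1\cup\dots\cup Y_m|};\,i\notin Y_k\big]\big|\le|h(A)|.\tag{6}$$
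This holds for every family of $m$ independent sets of size at most $r$.

Now put
$$g_k=\mathbb E\big[z^{|A\cup Y_1\cup\dots\cup Y_m|};\,i\notin Y_1\cup\dots\cup Y_k\big].$$
Conditioning on $i\notin Y_1\cup\dots\cup Y_{k-1}$ preserves independence, so (6) for the conditioned family gives $|g_k|\le|g_{k-1}|$. If the conditioning event is null, both sides vanish. Thus $|g_m|\le|g_0|=|h(A)|$.

For $i\notin A$ we have $h(A\cup\{i\})-h(A)=(z-1)g_m$, and the case $i\in A$ is trivial. This proves (5). Take $A=\emptyset$. ∎

### 2.2 Two upper bounds

**Lemma 6.** *If each $f_i$ is a real function of $(\xi_{i1},\dots,\xi_{im})$, then $\operatorname{Var}\sum_if_i\le2r\sum_i\operatorname{Var}f_i$.*

*Proof.* For fixed $k$, at most $2r$ of the differences $\xi_{ik}-\xi'_{ik}$ are nonzero. For constants $c_i$, Cauchy–Schwarz gives
$$\operatorname{Var}\sum_ic_i\xi_{ik}=\tfrac12\mathbb E\Big(\sum_ic_i(\xi_{ik}-\xi_{ik}')\Big)^2\le2r\sum_ic_i^2\operatorname{Var}\xi_{ik}.\tag{7}$$
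The $k$th martingale difference of $f_i$ has the form $c_{ik}(\xi_{ik}-p_{ik})$, where $c_{ik}$ is $\mathcal F_{k-1}$-measurable. Apply (7) conditionally, take expectations and sum over $k$. ∎

**Lemma 7.** *For $J\subseteq I$ and real $|\theta|\le1/(8r)$,*
$$\log\mathbb Ee^{\theta(U_J-\mathbb EU_J)}\le|\theta|\sum_{i\in J}x_i.$$

*Proof.* The function $g(x)=\theta x+|\theta|x(1-x)$ is $2|\theta|$-Lipschitz on $[0,1]$. Put
$$M_{ik}=\mathbb E[U_i\mid\mathcal F_k],\qquad S_k=\sum_{i\in J}g(M_{ik}).$$

Work conditionally on $\mathcal F_{k-1}$, and let $w=\sum_{i\in J}\operatorname{Var}M_{ik}$. Then $\mathbb ES_k=S_{k-1}-|\theta|w$. Also, $S_k$ is a constant plus $\sum_ic_i\xi_{ik}$, with $|c_i|\le2|\theta|$. Hence $|S_k-\mathbb ES_k|\le4r|\theta|\le1$. By (7) and the Lipschitz bound,
$$\operatorname{Var}S_k\le8r\theta^2w\le|\theta|w.$$

Since $e^y\le1+y+y^2$ for $|y|\le1$, it follows that $(e^{S_k})$ is a supermartingale. Finally, $S_m=\theta U_J$ and $S_0\le\theta\,\mathbb EU_J+|\theta|\sum_{i\in J}x_i$. ∎

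### 2.3 Heavy elements

Split the ground set into
$$H=\{i:\lambda_i>5r\},\qquad L=I\setminus H,$$
and put $B=\sum_{i\in H}x_i$. The variables $U_i$ can be negatively correlated. The next lemma shows that the fluctuations of the heavy elements nevertheless cannot cancel.

**Lemma 8.** $B\le16r\sigma^2$.

*Proof.* Fix $i\in H$ with $x_i>0$. Define
$$Q_i(s)=\prod_k\big(1-p_{ik}-s(\xi_{ik}-p_{ik})\big),\qquad\phi_i=\lambda_i^{-2}Q_i''(1).$$

*The variance of $\phi_i$.* Expand $Q_i(s)=\sum_{S\subseteq[m]}s^{|S|}\chi_S$, where
$$\chi_S=\prod_{k\in S}(p_{ik}-\xi_{ik})\prod_{k\notin S}(1-p_{ik}).$$
The $\chi_S$ are orthogonal, and $\mathbb E\chi_S^2=x_i\,\mathbb P(\{k:i\in Y_k\}=S)$.

Let $N=\sum_k\xi_{ik}$. Its falling factorials satisfy $\mathbb E(N)_j\le\lambda_i^j$ and $(N)_2^2=(N)_4+4(N)_3+2(N)_2$. Therefore $\mathbb E\phi_i=0$ and
$$\mathbb E\phi_i^2=x_i\lambda_i^{-4}\,\mathbb E\big[(N)_2^2\big]\le x_i\big(1+4/\lambda_i+2/\lambda_i^2\big)\le2x_i.\tag{8}$$

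*The covariance of $\phi_i$ with $U_I$.* Put
$$\tilde p_{jk}=\mathbb P(j\in Y_k\mid i\notin Y_k),\qquad \delta_{jk}=p_{jk}-\tilde p_{jk}.$$
Then $\operatorname{Cov}(\xi_{ik},\xi_{jk})=(1-p_{ik})\delta_{jk}$. Summing over ordered pairs, we have
$$Q_i''(1)=\sum_{k\ne l}(\xi_{ik}-p_{ik})(\xi_{il}-p_{il})\prod_{n\ne k,l}(1-\xi_{in}).$$
By independence, $\mathbb E[Q_i''(1)U_j]=x_iR_j$, where
$$R_j=\sum_{k\ne l}\delta_{jk}\delta_{jl}\prod_{n\ne k,l}(1-\tilde p_{jn}).$$

For $j=i$, we get $R_i=\sum_{k\ne l}p_{ik}p_{il}\ge\lambda_i^2-\lambda_i$.

For $j\ne i$, we have $-\tilde p_{jk}\le\delta_{jk}\le\mathbb P(i,j\in Y_k)$. Keeping only the negative terms gives
$$R_j\ge-2\sum_l\mathbb P(i,j\in Y_l)\sum_{k:\,k\ne l}\tilde p_{jk}\prod_{n\ne k,l}(1-\tilde p_{jn}).$$
The inner sum is the probability of exactly one success in independent trials, so it is at most $1$. Since $|Y_l|\le r$, we obtain $\sum_{j\ne i}R_j\ge-2(r-1)\lambda_i$. Consequently,
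$$\mathbb E[\phi_iU_I]\ge x_i\big(1-(2r-1)/\lambda_i\big)\ge x_i/2.$$

Let $\phi$ be the sum of these $\phi_i$. Then $\operatorname{Cov}(\phi,U_I)\ge B/2$, while $\operatorname{Var}\phi\le4rB$ by (8) and Lemma 6. Cauchy–Schwarz gives $B^2/4\le4rB\sigma^2$. ∎

### 2.4 Light elements

Let $Y^k$ be $Y$ with $Y_k$ replaced by $Y_k'$, and define $Y^{kl}$ by making two such replacements. For a real function $X=X(Y)$, put
$$\mathcal V(X)=\sum_k\mathbb E\big[(X(Y)-X(Y^k))_+^2\mid Y\big].$$
We use the exponential Efron–Stein inequality [3, Theorem 2]: for $a>0$ and $0<\theta<1/a$,
$$\log\mathbb Ee^{\theta(X-\mathbb EX)}\le\frac{a\theta}{1-a\theta}\log\mathbb Ee^{\theta\mathcal V(X)/a}.\tag{9}$$

**Lemma 9.** *For real $|\theta|\le1/(507r^4)$,*
$$\log\mathbb Ee^{\theta(U_L-\mathbb EU_L)}\le26r^2|\theta|\operatorname{Var}U_L.$$

*Proof.* Write $F=U_L$. For $k\ne l$, define
$$D_k=F(Y)-F(Y^k),\qquad D_{kl}=F(Y)-F(Y^k)-F(Y^l)+F(Y^{kl}).$$
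These are integers, and $|D_k|\le r$. Put
$$z_k(Y)=\mathbb E[\,|D_k|\mid Y],\qquad Z=\sum_kz_k.$$

*Step 1: second differences.* We have
$$D_{kl}=\sum_{i\in L}(\xi_{ik}-\xi'_{ik})(\xi_{il}-\xi'_{il})\prod_{n\ne k,l}(1-\xi_{in}).$$
Fix $k$. Only the at most $2r$ elements of $Y_k\cup Y'_k$ contribute. For each such $i\in L$,
$$\sum_{l:\,l\ne k}\xi_{il}\prod_{n\ne k,l}(1-\xi_{in})\le1,\qquad \sum_l\mathbb E\xi'_{il}\le5r.$$
Hence
$$\sum_{l:\,l\ne k}\mathbb E\big[\,|D_{kl}|\mid Y,Y_k'\big]\le2r(1+5r)\le b:=12r^2.\tag{10}$$

*Step 2: a reverse Poincaré inequality.* Second differences were used in a similar way for Poisson functionals by Schulte and Trapp [15]. Exchanging $Y_l$ and $Y'_l$ shows that $\mathbb ED_{kl}^2=2\mathbb E[D_kD_{kl}]$. By (10) and integrality,
$$\sum_{k\ne l}\mathbb ED_{kl}^2\le2b\,\mathbb EZ\le2b\sum_k\mathbb ED_k^2.$$

Let $F-\mathbb EF=\sum_{S\ne\emptyset}F_S$ be the orthogonal Hoeffding decomposition, and put $w_S=\mathbb EF_S^2$. Then
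$$\mathbb ED_k^2=2\sum_{S\ni k}w_S,\qquad \mathbb ED_{kl}^2=4\sum_{S\ni k,l}w_S.$$
The preceding inequality therefore gives $\sum|S|^2w_S\le(b+1)\sum|S|w_S$. By Cauchy–Schwarz, $\sum|S|w_S\le(b+1)\sum w_S$. Thus
$$\mathbb EZ\le2(b+1)\operatorname{Var}F\le26r^2\operatorname{Var}F.\tag{11}$$

*Step 3: $Z$ controls its own fluctuations.* The triangle inequality gives
$$(Z(Y)-Z(Y^l))_+\le z_l(Y)+\sum_{k:\,k\ne l}\mathbb E\big[\min(|D_k|,|D_{kl}|)\mid Y,Y'_l\big].$$
By (10), with $k$ and $l$ exchanged, the right side is at most $r+b$.

Integrality also gives $\min(|D_k|,|D_{kl}|)\le|D_k||D_{kl}|$. Using (10) again,
$$\sum_l\mathbb E\big[(Z(Y)-Z(Y^l))_+\mid Y\big]\le(1+b)Z.$$
Hence $\mathcal V(Z)\le(r+b)(1+b)Z\le aZ$, where $a=169r^4$. We also have $\mathcal V(\pm F)\le rZ\le aZ$.

Let $0<\theta\le1/(3a)$. Applying (9) to $Z$ gives
$$\log\mathbb Ee^{\theta Z}\le\theta\,\mathbb EZ+\tfrac12\log\mathbb Ee^{\theta Z}.$$
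Applying it to $\pm F$ now gives
$$\log\mathbb Ee^{\pm\theta(F-\mathbb EF)}\le\tfrac12\log\mathbb Ee^{\theta Z}\le\theta\,\mathbb EZ.$$
The lemma follows from (11). ∎

### 2.5 Completion of the proof

Lemmas 6 and 8 give $\operatorname{Var}U_H\le2rB\le32r^2\sigma^2$. Since $U_L=U_I-U_H$, it follows that $\operatorname{Var}U_L\le49r^2\sigma^2$.

Put $\rho=1/(1300r^4)$. For real $|\theta|\le\rho$, Cauchy–Schwarz and Lemmas 7–9 yield
$$\log\mathbb Ee^{\theta(V-\mathbb EV)}\le|\theta|\,(26\cdot49\,r^4+16r)\,\sigma^2\le\sigma^2.\tag{12}$$

For complex $|\theta|\le\rho$, we have $|e^\theta-1|\le2\rho\le\sin(\pi/(4r))$. By Lemma 5, the function
$$\psi(\theta)=\log\mathbb Ee^{\theta(V-\mathbb EV)},\qquad\psi(0)=0,$$
is analytic on this disc. By (12), $\operatorname{Re}\psi(\theta)\le\psi(\operatorname{Re}\theta)\le\sigma^2$. Carathéodory's coefficient inequality bounds the modulus of the $j$th Taylor coefficient of $\psi$ by $2\sigma^2\rho^{-j}$. This is (1).

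Next consider the Poisson version, with unit arrival rate. Take $n>t$ independent sets, each a sample from $\mu$ with probability $t/n$ and empty otherwise. The size of their union converges in law to $v(\tilde G_t)$. It is at most twice a $\mathrm{Bin}(n,t/n)$ variable, so all moments converge. Thus (1) holds for $v(\tilde G_t)$ as well.

Finally, (1) implies
$$|\kappa_j(V^*)|\le(j-2)!/\Delta^{j-2}\quad(j\ge3),\qquad\Delta=\rho^3\sigma/12.$$
For a standardized variable, this condition has two classical consequences [6, §2]:

- The Kolmogorov distance to the standard normal law is $O(1/\Delta)$.
- For $0\le x\le c\Delta$, the ratio of the upper tail to the normal tail is $e^{O(x^3/\Delta)}(1+O((1+x)/\Delta))$.

All constants here are absolute. Applying these statements to $\pm V^*$ proves (2) and (3). ∎

## 3. Proof of Theorem 2

Write $t(F,W)$ for the homomorphism density of a finite simple graph $F$. We use the following standard facts [12].

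- $\delta_\square(W_n,W_n')\to0$ if and only if $t(F,W_n)-t(F,W'_n)\to0$ for every $F$.
- For graphons on $[0,1]$, $\delta_\square(W',W)=\inf_\varphi\|W'-W^\varphi\|_\square$, where $\varphi$ ranges over measure-preserving bijections.
- In a homomorphism integral with a graphon on each edge, replacing one factor $W$ by $W'$ changes the integral by at most $\|W-W'\|_\square$.

In particular, adding, deleting or altering a vanishing proportion of the vertices changes a graph by $o(1)$ in cut distance.

**Proof of (i).** The limit set $\Lambda$ is nonempty and compact because $\mathcal W$ is compact. Almost surely $v(G_m)\to\infty$, and therefore $\delta_\square(G_m,G_{m+1})\to0$.

Suppose that $\Lambda$ splits into two nonempty compact sets at distance $3\varepsilon>0$. Eventually the sequence stays within $\varepsilon$ of $\Lambda$ and takes steps shorter than $\varepsilon$. It cannot then accumulate on both parts. Hence $\Lambda$ is connected.

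For fixed $W$, the variable $\delta_\square(W,\Lambda)=\liminf_m\delta_\square(W,G_m)$ is invariant under finite permutations of the samples. By the Hewitt–Savage law it is almost surely constant. Its values on a countable dense set of $W$ determine $\Lambda$.

**Proof of (ii).** Let $K\subseteq\mathcal W$ be nonempty, compact and connected.

*Step 1: a slowly moving sequence in $K$.* For every $\varepsilon>0$, any two points of $K$ are joined by a finite chain in $K$ with steps shorter than $\varepsilon$. For each $j$, choose a closed chain from a fixed base point that has steps shorter than $1/j$ and visits a finite $1/j$-net of $K$.

Concatenating these chains gives a sequence $W_1,W_2,\dots$ in $K$ with limit set $K$ and $\delta_\square(W_{k-1},W_k)\to0$. Choose representatives on $[0,1]$ successively so that $\|W_{k-1}-W_k\|_\square\to0$.

*Step 2: a growing graph that follows this sequence.* For $n\ge2$, let $k(n)$ be the integer $k$ with $(k-1)!<n\le k!$. Take independent uniform variables $u_i$ and $u_{ij}$ on $[0,1]$. Define a graph $R$ on $\mathbb N$ by joining $i<j$ when
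$$u_{ij}\le W_{k(j)}(u_i,u_j).$$
Let $R_n$ be its restriction to $[n]$.

Put $k=k(n)$. All but $(k-2)!=o(n)$ of the vertices $j\le n$ have $k(j)\in\{k-1,k\}$. Consider an injective map of $V(F)$ into these vertices. The probability that it is a homomorphism differs from $t(F,W_k)$ by at most $e(F)\|W_{k-1}-W_k\|_\square$. Hence
$$\mathbb E\,t(F,R_n)=t(F,W_{k(n)})+o(1).$$

Changing one of the independent blocks $(u_j,(u_{ij})_{i<j})$ changes $t(F,R_n)$ by at most $v(F)/n$. The bounded differences inequality and Borel–Cantelli give $\delta_\square(R_n,W_{k(n)})\to0$ almost surely. Fix such a realization of $R$. Then $(R_n)$ has limit set $K$.

*Step 3: ordering all pairs.* Obtain $R_n^+$ from $R_n$ by adding every pair in $[n]$ with an endpoint at most $\sqrt n$. These graphs increase, have no isolated vertices, and together contain every pair.

Enumerate all pairs as $e_1,e_2,\dots$ so that each $E(R_n^+)$ is an initial segment. Let $J_\ell$ be the graph spanned by $e_1,\dots,e_\ell$. If $R_n^+\subseteq J_\ell\subseteq R^+_{n+1}$, then $J_\ell$ agrees with $R_n$ outside $O(\sqrt n)$ vertices. Thus $(J_\ell)$ also has limit set $K$.

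*Step 4: the measure.* Set $\mu(e_\ell)\propto(\ell!)^{-2}$. The probability that $e_{\ell+1}$ first appears before $e_\ell$ is at most $(\ell+1)^{-2}$. By Borel–Cantelli, the first appearance times are almost surely increasing from some index on. The finitely many earlier edges all appear in finite time.

Hence, for all large $m$, we have $G_m=J_{\ell(m)}$, where $\ell(m)\to\infty$ in steps of $0$ or $1$. Therefore $\Lambda(\mu)=K$. ∎

## 4. Proof of Theorem 3

Rescale time so that the edge $ij$ has rate $q_iq_j$. Put $a_i=-\log q_i>0$ and $\Gamma_s=\tilde G_{e^s}$. The edge $ij$ enters $\Gamma_s$ at
$$s=a_i+a_j+\log E_{ij},$$
where the $E_{ij}$ are independent standard exponential variables.

### 4.1 Subsequential limits under a doubling condition

Assume for now that
$$n(2s)\le Cn(s)\quad\text{for all large }s.\tag{13}$$
Then $n$ grows at most polynomially, so $\sum_ie^{-\varepsilon a_i}<\infty$ for every $\varepsilon>0$. Since $\mathbb P(|\log E_{ij}|>y)\le2e^{-y}$, Borel–Cantelli gives $\log E_{ij}=o(a_i+a_j)$ almost surely as $i+j\to\infty$.

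As in [9, Example 8.2], this gives a sandwich. Almost surely, for every $\varepsilon>0$ and all large $s$,
$$\{ij:a_i+a_j\le(1-\varepsilon)s\}\subseteq E(\Gamma_s)\subseteq\{ij:a_i+a_j\le(1+\varepsilon)s\}.\tag{14}$$
In particular, for large $s$,
$$n((1-2\varepsilon)s)\le v(\Gamma_s)\le n((1+\varepsilon)s).$$

By (13) and Helly's theorem, every sequence tending to infinity has a subsequence $(s_k)$ along which
$$\nu_k:=\frac1{n(s_k)}\sum_i\delta_{a_i/s_k}\longrightarrow\nu$$
vaguely on $[0,\infty)$. Moreover, $f(x):=\nu[0,x]$ is finite and positive for all $x>0$.

Call $u>0$ *good* if $\nu\{u\}=0$ and $(\nu\otimes\nu)\{x+y=u\}=0$. All but countably many $u$ are good. On the almost sure event (14), for every good $u$,
$$\Gamma_{us_k}\longrightarrow\mathbf 1\{x+y\le u\}\quad\text{on the probability space }\big([0,u],\nu/f(u)\big).\tag{15}$$

To see this, note first that $v(\Gamma_{us_k})/n(s_k)\to f(u)$. Let $F$ have no isolated vertices. By (14), the number of homomorphisms from $F$ to $\Gamma_{us_k}$, divided by $n(s_k)^{v(F)}$, lies up to $o(1)$ between the two integrals
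$$\int\prod_{ab\in E(F)}\mathbf 1\{x_a+x_b\le(1\pm\varepsilon)u\}\,d\nu_k^{\otimes v(F)}.$$
The $o(1)$ accounts for non-injective maps. Let $k\to\infty$ and then $\varepsilon\to0$ to obtain (15).

### 4.2 Sufficiency

Condition (4) implies (13), and it gives $f(x)=x^\beta$ along every sequence. For $\beta=0$ this means $\nu=\delta_0$. The value $u=1$ is good, and the graphon in (15) is equivalent to $\Theta_\beta$. The event (14) does not depend on the sequence, so $\Gamma_s\to\Theta_\beta$ almost surely.

### 4.3 Necessity

Suppose that $\Gamma_s\to W\ne0$ almost surely. By Theorem 2(i), $W$ is deterministic.

*Step 1: the doubling condition holds.* Put $b_i=\min(1,e^sq_i)$ and $N(s)=\sum_ib_i\ge n(s)$. By [9, Theorem 6.4], $v(\Gamma_s)$ and $e(\Gamma_s)$ are almost surely asymptotic to their means. Also,
$$\mathbb Ev(\Gamma_s)=\sum_i\big(1-\exp(-e^sq_i(1-q_i))\big)\asymp N(s).$$
Since $W\ne0$, there is $c>0$ with $\mathbb Ee(\Gamma_s)\ge cN(s)^2$ for large $s$.

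Every vertex has expected degree at most $N(s)$. If $a_i>2s/3$, then $q_i\le e^{-2s/3}b_i$. Splitting the pairs according to whether some endpoint has $a_i\le2s/3$ gives
$$\mathbb Ee(\Gamma_s)\le n(2s/3)N(s)+e^{-s/3}N(s)^2.$$
Hence $n(2s/3)\ge(c/2)n(s)$ for large $s$. Applying this twice gives (13).

*Step 2: $W$ determines $f$.* Take any subsequential limit $\nu$, with distribution function $f$, as in §4.1. For every good $u$, the graphon in (15) is equivalent to $W$.

Let $D$ be the degree of a random point of $W$. Its moments are star densities, so its law is invariant under equivalence. Define
$$\mathcal C=\{(y,z):\mathbb P(D>y)\le z\le\mathbb P(D\ge y)\}.$$
If $(y,z),(y',z')\in\mathcal C$ and $y<y'$, then $z'\le z$. Thus every ray from the origin with positive slope meets $\mathcal C$ at most once.

For good $u$, the variable $D$ has the law of $f(u-X)/f(u)$, where $X$ has law $\nu/f(u)$ on $[0,u]$. Since $f$ is nondecreasing,
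$$\Big(\frac{f(u-x)}{f(u)},\frac{f(x)}{f(u)}\Big)\in\mathcal C\qquad(0<x<u).$$

Take $x=u/2$. The resulting point is on the diagonal, so $f(u/2)/f(u)=c_2$, where $c_2\in(0,1]$ depends only on $W$. By right-continuity this identity holds for all $u>0$.

Now take $x=u/3$. The resulting point lies on the ray of slope $f(u/3)/f(2u/3)=c_2$. Hence $f(u/3)/f(u)$ is also a constant $c_3$, again for all $u>0$.

Write $c_2=2^{-\beta}$, with $\beta\ge0$. For all integers $j,l$,
$$f(2^j3^l)=2^{j\beta}c_3^{-l}f(1).$$
Choose $j$ with $2^j\le3^l<2^{j+1}$ and let $l\to\infty$. Monotonicity forces $c_3=3^{-\beta}$. The numbers $2^j3^l$ are dense in $(0,\infty)$, so $f(x)=f(1)x^\beta$ for all $x>0$.

In particular, $f$ is continuous at $1$, so $f(1)=\lim_k\nu_k[0,1]=1$. The exponent $\beta$ depends only on $W$. All subsequential limits therefore coincide, which proves (4). ∎

## 5. Proof of Theorem 4

Again let the edge $ij$ have rate $q_iq_j$. Let $d_i(t)$ be the degree of $i$ in $\tilde G_t$, and put
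$$v_{\ge k}(t)=\sum_i\mathbf 1\{d_i(t)\ge k\}.$$
We compare degrees with Karlin's urn scheme [10]. Let $K(u)=\#\{k:T_k\le u\}$. This is a sum of independent indicators with means $1-e^{-uq_j}$.

*Step 1: the mean.* The degree $d_i(t)$ has the law of $K(tq_i)$ with the summand $j=i$ omitted. Therefore
$$\Big|\mathbb Ev_{\ge k}(t)-\sum_i\mathbb P(T_k\le tq_i)\Big|\le\sum_i\min(1,tq_i^2)=O(t^{\alpha/2}).$$

The function $A(y)=\#\{i:q_i\ge y\}$ satisfies $A(y)\sim(\zeta/y)^\alpha$ as $y\to0$, and $A(y)\le Cy^{-\alpha}$ for all $y>0$. Since $T_1$ is standard exponential,
$$\mathbb ET_k^{-\alpha}\le\mathbb ET_1^{-\alpha}=\Gamma(1-\alpha).$$
Dominated convergence now gives
$$\sum_i\mathbb P(T_k\le tq_i)=\mathbb EA(T_k/t)\sim(\zeta t)^\alpha\,\mathbb ET_k^{-\alpha}.\tag{16}$$

*Step 2: almost sure convergence.* Associate with each pair $ij$ the random set equal to $\{i,j\}$ if that edge is present, and empty otherwise. These sets are independent. Apply Lemma 6 to the subgraph on $[n]$ and let $n\to\infty$. The passage to the limit is justified because $v(\tilde G_t)$ has a finite second moment. We obtain
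$$\operatorname{Var}v_{\ge k}(t)\le4\,\mathbb Ev_{\ge k}(t).$$

Apply Chebyshev's inequality and Borel–Cantelli along $t_\ell=\ell^{2/\alpha}$. Since $v_{\ge k}(t)$ is nondecreasing and $t_{\ell+1}/t_\ell\to1$, almost surely
$$v_{\ge k}(t)\sim(\zeta t)^\alpha\,\mathbb ET_k^{-\alpha}.$$
Dividing by the case $k=1$ proves the convergence of $\pi_{\ge k}(\tilde G_t)$, and hence of $\pi_{\ge k}(G_m)$.

*Step 3: the tail.* We have $\mathbb EK(u)=\mathbb EA(T_1/u)\le C'u^\alpha$ for all $u>0$, and $\operatorname{Var}K(u)\le\mathbb EK(u)$. By (16) with $k=1$ and the argument of Step 2,
$$K(u)\sim\Gamma(1-\alpha)(\zeta u)^\alpha\quad\text{almost surely}.$$
Setting $u=T_k$ gives $kT_k^{-\alpha}\to\Gamma(1-\alpha)\zeta^\alpha$ almost surely.

For $k\ge2$ and $y>0$, the second factorial moment gives
$$\mathbb P(kT_k^{-\alpha}\ge y)=\mathbb P\big(K((k/y)^{1/\alpha})\ge k\big)\le\frac{(C'k/y)^2}{k(k-1)}\le\frac{2C'^2}{y^2}.$$
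The variables $kT_k^{-\alpha}$ are therefore uniformly integrable, and $k\pi_{\ge k}\to\zeta^\alpha$. In particular, the numbers $\pi_{\ge k}$ are the tails of a probability distribution on $\mathbb N$.

*Step 4: the Hollywood model.* Under $\mathrm{PD}(\alpha,\theta)$, almost surely $q_i\sim\zeta i^{-1/\alpha}$, where $\Gamma(1-\alpha)\zeta^\alpha$ is the $\alpha$-diversity. This is a positive random variable with a density [14, Theorems 3.8 and 3.13, Lemma 3.11].

Apply Steps 1–3 conditionally on $(q_i)$. The limiting degree distribution determines $\zeta^\alpha=\lim_kk\pi_{\ge k}$, so its law has no atoms. ∎
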